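\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\os}{{\bar s}}
\newcommand{\ot}{{\bar t}}

\begin{document}
\title[Multiplier Ideals of Schubert Varieties]
{Multiplier Ideals of Schubert Varieties in Ordinary and Lagrangian Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all the multiplier ideals of an arbitrary Schubert variety in a Grassmannian or a Lagrangian Grassmannian. They are sums of intersections of symbolic powers of Schubert ideals. The proof uses one sequence of smooth blow-ups which principalizes all the rank conditions at the same time. We show that the same formula gives the test ideals in positive characteristic (odd in the Lagrangian case). In particular, the $F$-pure threshold equals the log canonical threshold.
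\end{abstract}
\maketitle

\bigskip
\centerline{\bf Introduction}

\bigskip\noindent
The multiplier ideals of generic determinantal varieties were calculated by A.~Johnson [8], using the space of complete collineations as constructed by I.~Vainsencher [16]. Their log canonical thresholds were recovered from arc spaces by R.~Docampo [4]. In positive characteristic, the $F$-pure thresholds were found by L.E.~Miller, A.K.~Singh and M.~Varbaro [14], and the test ideals by I.B.~Henriques and M.~Varbaro [7], who also treated symmetric and skew-symmetric matrices.

These varieties are open subsets of very special Schubert varieties, and one would like to know the same invariants for any Schubert variety inside its ambient homogeneous space. The Bott-Samelson resolutions do not give them, since they are not embedded resolutions. The best result known to us is due to R.~Docampo and A.~Nigro [5]. They stratified the arc space of the ordinary Grassmannian by plane partitions, and expressed the log canonical threshold of a Schubert variety as the value of a linear program. Here we determine all the multiplier ideals and test ideals, for both ordinary and Lagrangian Grassmannians.

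Let $V$ be a vector space over an algebraically closed field $k$, with basis $e_1,\dots,e_N$. Put $F_j=\langle e_1,\dots,e_j\rangle$ and $\os=N+1-s$. We consider two cases.

\smallskip\noindent
(A) $X$ is the Grassmannian of $d$-dimensional subspaces of $V$, where $0<d<N$.

\noindent
(C) $N=2d$, the characteristic is not $2$, and $X$ is the variety of Lagrangian subspaces for the symplectic form $\sum_{s\le d}e_s^*\wedge e_{\os}^*$.

\smallskip\noindent
Let $W$ be the set of subsets $T\subset\{1,\dots,N\}$ such that $L_T:=\langle e_s:s\in T\rangle$ is a point of $X$, and set $r_j(T)=\#\{s\in T:s\le j\}$. The Schubert cells are
$$
C_T=\{L\in X:\dim(L\cap F_j)=r_j(T)\ \text{for all}\ j\}\qquad(T\in W).
$$
Let $X_T$ be the closure of $C_T$. We denote its ideal by $I_T$ and its codimension by $\gamma(T)$, and put $W^*=\{T\in W:\gamma(T)>0\}$.

A general $L\in X$ meets $F_j$ in dimension $g_j:=\max(0,j+d-N)$. By a {\it rank condition} we mean a pair $a=(j,i)$ with $g_j<i\le\min(j,d)$. It stands for the inequality $\dim(L\cap F_j)\ge i$. Its ideal $I_a$ is generated by the minors of size $d-i+1$ of $\cL\to(V/F_j)\otimes\cO_X$, where $\cL$ is the tautological subbundle. Define
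$$
m_a(T)=\max(r_j(T)-i+1,\,0).
$$
For a nonempty set $A$ of rank conditions, let $I_A=\sum_{a\in A}I_a$. The ideal of every proper Schubert subvariety has this form: for $S\in W^*$ one can take for $A$ the set of pairs $(j,r_j(S))$ with $r_j(S)>g_j$, see [11], Chapters 4 and 6.

Set $n=\dim X$ and $Y_0=X$. For $0\le l<n$, let $Y_{l+1}$ be the blow-up of $Y_l$ along the union of the strict transforms of the $l$-dimensional Schubert varieties. Let $\pi:Y=Y_n\to X$ be the composition. For $T\in W^*$, let $E_T$ denote the divisor produced by the center $X_T$, and also its strict transforms.

\medskip\noindent
{\bf Theorem~1.}
{\it All the centers are smooth, and $\sum_{T\in W^*}E_T$ is a divisor with simple normal crossings on $Y$. For every rank condition $a$,
$$
I_a\cO_Y=\cO_Y\bigl(-\textstyle\sum_Tm_a(T)E_T\bigr),\qquad
K_{Y/X}=\textstyle\sum_T(\gamma(T)-1)E_T.
$$
}

For $c=(c_a)\in\bR_{\ge0}^A$, put $|c|=\sum_ac_a$ and $m_c(T)=\sum_ac_am_a(T)$. Using symbolic powers, define
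$$
J(c)=\bigcap_{T\in W^*}I_T^{(\lfloor m_c(T)\rfloor-\gamma(T)+1)}.
$$
Only finitely many ideals $J(c)$ occur when $|c|$ is fixed.

\medskip\noindent
{\bf Theorem~2.}
{\it Assume $k=\bC$. Then $\cJ(\prod_{a\in A}I_a^{c_a})=J(c)$, and
$$
\cJ(I_A^{\alpha})=\sum_{|c|=\alpha}J(c)\quad\text{for any}\ \alpha>0.
$$
}

By N.~Hara and K.~Yoshida [6], a multiplier ideal reduces modulo $p$ to the test ideal when $p$ is large, with a bound depending on the exponent. In our situation no such restriction is needed.

\medskip\noindent
{\bf Theorem~3.}
{\it Assume $k$ has characteristic $p>0$, with $p\ne2$ in case {\rm (C)}. Then the test ideals of $I_A$ are
$$
\tau(I_A^{\alpha})=\sum_{|c|=\alpha}J(c)\quad\text{for any}\ \alpha>0.
$$
}

Looking at the first jump, we get

\medskip\noindent
{\bf Corollary~1.}
{\it The log canonical threshold of $I_A$ over $\bC$, and its $F$-pure threshold in each characteristic allowed in Theorem~{\rm 3}, are equal to
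$$
\theta_A:=\max\{|c|:c\in\bR_{\ge0}^A,\ m_c(T)\le\gamma(T)\ \text{for all}\ T\in W^*\}.
$$
}

Combined with a theorem of N.~Budur, M.~Musta\c{t}\v{a} and M.~Saito [3], this gives

\medskip\noindent
{\bf Corollary~2.}
{\it Assume $k=\bC$, and let $b(s)$ be the Bernstein-Sato polynomial of the ideal $I_A$. Then its largest root is $-\theta_A$. Moreover, $b(-\alpha)=0$ for each $\alpha\in[\theta_A,\theta_A+1)$ at which $\sum_{|c|=\alpha}J(c)$ jumps.
}

\medskip
We do not solve the problem for arbitrary flag varieties. The obstacles for complete flags and for orthogonal Grassmannians are described in (5.2).

Sect.~1 contains the local description of the ideals $I_a$, and Sect.~2 deduces Theorem~1 from it. Theorems~2--3 and the corollaries are proved in Sect.~3. Some examples are worked out in Sect.~4, and Sect.~5 compares the arguments with earlier ones.

\medskip\noindent
{\bf Convention.}
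Points are closed points. For $T\in W^*$, $\ord_T$ is the order of vanishing at the generic point of $X_T$, and $I_T^{(m)}=\{h\in\cO_X:\ord_Th\ge m\}$. This is $\cO_X$ if $m\le0$. The ideal of minors of size $\le0$ of a matrix is the unit ideal.

\bigskip\bigskip
\centerline{{\bf 1. Rank conditions in local coordinates}}

\bigskip\noindent
We show here that, transversally to any Schubert cell, each $I_a$ is generated by forms of one degree, in coordinates independent of $a$. We also construct a function with large order of vanishing along all the cells.

\medskip\noindent
{\bf 1.1.~Charts.}
For $T\in W$, let $U_T\subset X$ be the open set of subspaces which project isomorphically onto $L_T$ along $\langle e_t:t\notin T\rangle$. Such a subspace has a unique basis
$$
e_s+\textstyle\sum_{t\notin T}x_{t,s}e_t\qquad(s\in T).
$$
In case (A) the $x_{t,s}$ are coordinates on $U_T$. In case (C), $T$ contains exactly one element of each pair $\{s,\os\}$, and the Lagrangian condition consists of the linear equations
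$$
x_{t,s}=\pm x_{\os,\ot}\qquad(t\ne\os),
\leqno(1.1.1)
$$
with signs depending on $(t,s)$. So $U_T$ is a vector space in both cases.

By the echelon form, $C_T$ is the linear subspace of $U_T$ given by $x_{t,s}=0$ for $t>s$. Let $N_T$ be the subspace given by $x_{t,s}=0$ for $t<s$. Since $t>s$ is equivalent to $\os>\ot$, we have $U_T=C_T\oplus N_T$ in both cases. Let
$$
p_T:U_T\to N_T
$$
be the projection, and let $I_{a,T}=I_a\cO_{N_T}$.

\medskip\noindent
{\bf 1.2.~Lemma.}
{\it Let $T\in W$, and let $a$ be a rank condition.

{\rm (i)} We have $I_a|_{U_T}=p_T^*I_{a,T}$, and $I_{a,T}$ is a nonzero ideal generated by forms of degree $m_a(T)$. In particular, $\ord_TI_a=m_a(T)$ if $T\in W^*$.

{\rm (ii)} For $T'\in W$, the set $C_{T'}\cap U_T$ is stable under translation by $C_T$ and under multiplication by nonzero scalars. If it is nonempty, then $X_T\subset X_{T'}$.
}

\medskip\noindent
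{\it Proof.}
Write $a=(j,i)$. In the basis of (1.1), the map $\cL\to(V/F_j)\otimes\cO_X$ has the matrix
$$
\begin{pmatrix}0&1\\ x^{(j)}&*\end{pmatrix},\qquad
x^{(j)}=(x_{t,s})_{s\le j<t}.
$$
The identity block is indexed by the $d-r_j(T)$ elements of $T$ greater than $j$. Hence $I_a|_{U_T}$ is generated by the minors of size $r_j(T)-i+1$ of $x^{(j)}$. The entries of $x^{(j)}$ are linear forms pulled back from $N_T$, and $I_a\ne0$ because $i>g_j$. This proves (i).

The same matrix shows that $\dim(L\cap F_j)=r_j(T)-\rank x^{(j)}$ on $U_T$, which gives the first assertion of (ii). So the closure of a nonempty $C_{T'}\cap U_T$ contains $C_T$, and the second assertion follows.

\medskip\noindent
{\bf 1.3.~The central chart.}
Let $T_0=\{1,\dots,d\}$ and $U=U_{T_0}$. The cell $C_{T_0}$ is a single point $o$, which lies on every Schubert variety. Let $R$ be the coordinate ring of $U$. It is a polynomial ring in $n$ variables. As variables we take the $x_{t,s}$ with $s\le d<t$, subject to $t+s\le N+1$ in case (C).

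Let $B$ be the stabilizer of the flag $(F_j)$ in $GL(V)$, or in $Sp(V)$ in case (C). Its orbits are the cells, and each of them meets $U$. So the $B$-translates of $U$ cover $X$.

\medskip\noindent
{\bf 1.4.~Proposition.}
{\it There is a form $\sigma\in R$ of degree $n$ with the following properties.

{\rm (i)} We have $\ord_T\sigma\ge\gamma(T)$ for every $T\in W^*$.

{\rm (ii)} For every $m\ge1$, the $m$-th power of the product of the $n$ variables has coefficient $\pm1$ in $\sigma^m$.
}

\medskip\noindent
{\it Proof.}
Put $j_0=N-1$ in case (A), and $j_0=d$ in case (C). For $1\le j\le j_0$, let $\Delta_j$ be the minor of $(x_{t,s})_{s\le d<t}$ whose antidiagonal consists of all the positions with $t+s=d+j+1$. These positions satisfy $s\le j<t$, and their number is $\min(j,d)-g_j$. By the proof of (1.2), $\Delta_j$ belongs to $I_a$ for $a=(j,g_j+1)$. Hence
$$
\ord_T\Delta_j\ge r_j(T)-g_j.
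$$
Set $\sigma=\prod_{j\le j_0}\Delta_j$. For (i) it is enough to verify that
$$
\gamma(T)=\textstyle\sum_{j=1}^{j_0}(r_j(T)-g_j).
\leqno(1.4.1)
$$
Let $P$ be the set of pairs $(t,s)$ with $s\in T$, $t\notin T$ and $t>s$. Then
$$
\#P=\textstyle\sum_{s\in T}(N-s)-\binom d2=\sum_{j=1}^{N-1}(r_j(T)-g_j).
$$
In case (A) we have $\gamma(T)=\dim N_T=\#P$, as required. In case (C), $\dim N_T$ is the number of orbits of the involution $(t,s)\mapsto(\os,\ot)$ on $P$, which has $r_d(T)$ fixed points. Since $r_{N-j}(T)-g_{N-j}=r_j(T)$ for $j\le d$, we get $\#P=2\sum_{j<d}r_j(T)+r_d(T)$. So there are $\sum_{j\le d}r_j(T)$ orbits, and (1.4.1) holds.

For (ii), give $x_{t,s}$ the weight $-(t+s-N-1)^2$. This is compatible with (1.1.1). Up to a constant, the weight of a term in the expansion of $\Delta_j$ is $-2\sum ts$, summed over the positions in that term. By the rearrangement inequality, the antidiagonal term is the only one of maximal weight. Each of the $n$ variables occurs in exactly one of these antidiagonals. So $\sigma$ has degree $n$, and its part of maximal weight is, up to sign, the product of the variables. This implies (ii).

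\bigskip\bigskip
\centerline{{\bf 2. The resolution}}

\bigskip\noindent
We prove Theorem~1 by showing that the local description in (1.2) reproduces itself after each blow-up, up to a monomial factor.

\medskip\noindent
{\bf 2.1.~Proposition.}
{\it Let $0\le l\le n$ and $y\in Y_l$. Then there are elements $T_1,\dots,T_e,T$ of $W$, where $e\ge0$, with
$$
X_{T_1}\subsetneq\dots\subsetneq X_{T_e}\subsetneq X_T,\qquad
\dim X_{T_\nu}<l\le\dim X_T,
$$
and a smooth morphism
$$
(z_1,\dots,z_e,\phi):\Omega\to\bA^e\times N_T
$$
on an open neighborhood $\Omega$ of $y$, sending $y$ to the origin, such that the following hold.

{\rm (i)} The divisor $E_{T_\nu}$ is defined on $\Omega$ by $z_\nu$, and the other divisors $E_{T'}$ with $\dim X_{T'}<l$ do not meet $\Omega$.

{\rm (ii)} For every rank condition $a$, we have
$I_a\cO_\Omega=\prod_\nu z_\nu^{m_a(T_\nu)}\cdot\phi^*I_{a,T}$.
}

\medskip\noindent
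{\it Proof.}
We use induction on $l$. If $l=0$ and $y\in C_T$, take $e=0$, $\Omega=U_T$ and $\phi=p_T$, and apply (1.2).

Assume the assertion for some $l<n$. We first describe the next center in a neighborhood $\Omega$ as above. By (i), the open set $\Omega^\circ=\{z_1\cdots z_e\ne0\}$ is identified with an open subset of $X$. The cell containing a point of $X$ is determined by the set of ideals $I_a$ vanishing there. So (ii) implies that a point of $\Omega^\circ$ and its image under $\phi$ lie in the same cell. A smooth morphism is open, so taking inverse images commutes with taking closures. Hence, if $\dim X_{T'}\ge l$, the strict transform of $X_{T'}$ meets $\Omega$ in the set $\phi^{-1}(X_{T'}\cap N_T)$.

Suppose $\dim X_{T'}=l$. By (1.2)(ii), this set is empty unless $T'=T$, in which case it is $\phi^{-1}(0)$. Therefore the strict transforms of the $l$-dimensional Schubert varieties are smooth and pairwise disjoint.

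Now let $y'\in Y_{l+1}$, let $y\in Y_l$ be its image, and choose the data for $y$. If $\dim X_T>l$, the center does not meet $\Omega$, and the same data serve for $y'$. So assume $\dim X_T=l$. Blowing up commutes with flat base change. Hence the inverse image of $\Omega$ in $Y_{l+1}$ is smooth over $\bA^e\times\widetilde N_T$, where $\widetilde N_T$ is the blow-up of $N_T$ at the origin. The point $y'$ maps to $(0,[v])$ for some nonzero $v\in N_T$.

Choose a linear form on $N_T$ taking the value $1$ at $v$, and let $H\subset N_T$ be the affine hyperplane where it equals $1$. A neighborhood of $[v]$ in $\widetilde N_T$ is $\bA^1\times H$, mapping to $N_T$ by $(z,h)\mapsto zh$. The exceptional divisor is defined by $z$. Since $I_{a,T}$ is generated in the single degree $m_a(T)$, we have
$$
I_{a,T}\cO_{\bA^1\times H}=z^{m_a(T)}\cdot pr_2^*(I_a\cO_H).
\leqno(2.1.1)
$$

Let $C_{T'}$ be the cell containing $v$. Then $X_T\subsetneq X_{T'}$ by (1.2)(ii), so that $\dim X_{T'}\ge l+1$. Consider the restriction
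$$
\psi=p_{T'}|_H:H\cap U_{T'}\to N_{T'}.
$$
We have $\psi(v)=0$, and we claim that $\psi$ is smooth at $v$. The tangent space of $X$ at $v$ is the sum of the tangent space of $H$, the line $kv$, and the vector space $C_T$. By (1.2)(ii), the last two summands are tangent to $C_{T'}=p_{T'}^{-1}(0)$. So they are killed by the differential of $p_{T'}$. This differential is surjective, and hence so is that of $\psi$. This proves the claim.

By (1.2)(i) applied to $T'$, we have $I_a\cO_H=\psi^*I_{a,T'}$ near $v$. Put $T_{e+1}=T$ and $z_{e+1}=z$, and replace $T$ by $T'$ and $\phi$ by the pull-back of $\psi$. After shrinking the neighborhood of $y'$, we obtain a smooth morphism to $\bA^{e+1}\times N_{T'}$ satisfying (i). It satisfies (ii) by (2.1.1).

\medskip\noindent
{\bf 2.2.~Proof of Theorem~1.}
The smoothness of the centers was shown in the course of (2.1). Apply (2.1) with $l=n$. Then $C_T$ is the open cell, $N_T$ is a point, and $I_{a,T}$ is the unit ideal. So $z_1,\dots,z_e$ are part of a coordinate system at $y$. This gives the normal crossing property and the formula for $I_a\cO_Y$.

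For $T\in W^*$, the center corresponding to $X_T$ is smooth and irreducible, so $E_T$ is irreducible. The preceding blow-ups are isomorphisms over $C_T$. Hence the valuation of $E_T$ is $\ord_T$, and its coefficient in $K_{Y/X}$ is $\gamma(T)-1$.

\bigskip\bigskip
\centerline{{\bf 3. Proofs of Theorems 2--3}}

\bigskip\noindent
Theorem~2 follows quickly from Theorem~1. For Theorem~3 we need in addition the form $\sigma$ of (1.4).

\medskip\noindent
{\bf 3.1.~Proof of Theorem~2.}
By Theorem~1, $\pi$ is a common log resolution of the ideals $I_a$. The definition of mixed multiplier ideals ([12], Section 9.2) gives
$$
\cJ(\textstyle\prod_aI_a^{c_a})=
\pi_*\cO_Y\bigl(\sum_T(\gamma(T)-1-\lfloor m_c(T)\rfloor)E_T\bigr).
$$
This is an ideal of $\cO_X$, and it equals $J(c)$ because the valuation of $E_T$ is $\ord_T$.

The summation theorem of Takagi [15] (see [9] for any number of summands) states that, for nonzero ideals $\fb_1,\dots,\fb_r$ on a smooth complex variety,
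$$
\cJ((\fb_1+\dots+\fb_r)^\alpha)=
\sum_{c_i\ge0,\ \sum c_i=\alpha}\cJ(\fb_1^{c_1}\cdots\fb_r^{c_r}).
$$
Applying it to the $I_a$, we get the second assertion.

\medskip\noindent
{\bf 3.2.~Test ideals.}
Assume $k$ has characteristic $p>0$, and let $q$ denote a power of $p$. For an ideal $\fb$ of the polynomial ring $R$, let $\fb^{[q]}$ be the ideal generated by the $q$-th powers of its elements. We use the description of test ideals in [1]: $\tau(I^\alpha)$ is the smallest ideal $\fb$ such that
$$
I^{\lceil\alpha q\rceil}\subset\fb^{[q]}\quad\text{for all}\ q.
$$
Since the Frobenius of $R$ is flat, the operation $\fb\mapsto\fb^{[q]}$ commutes with finite intersections and takes primary ideals to primary ideals.

Any element of $R$ is uniquely written as $\sum_bu_b^qx^b$, where $u_b\in R$ and $b\in\{0,\dots,q-1\}^n$. Let $\Phi_q:R\to R$ send it to $u_{(q-1,\dots,q-1)}$. Then $\Phi_q$ is additive, and $\Phi_q(h^qu)=h\Phi_q(u)$. In particular, $\Phi_q(\fb^{[q]})\subset\fb$. As $\sigma^{q-1}$ is a form of degree $n(q-1)$, Proposition (1.4)(ii) gives
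$$
\Phi_q(\sigma^{q-1})=\pm1.
\leqno(3.2.1)
$$

\medskip\noindent
{\bf 3.3.~Proof of Theorem~3.}
Both sides are $B$-stable. By (1.3) it is enough to compare them on $U$, so we regard all the ideals as ideals of $R$. Put $\tau=\tau(I_A^\alpha)$.

We first show $\tau\subset\sum_{|c|=\alpha}J(c)$. The ideal $I_A^{\lceil\alpha q\rceil}$ is the sum of the products $\prod_aI_a^{\nu_a}$ over $\nu\in\bN^A$ with $|\nu|=\lceil\alpha q\rceil$. Fix such a $\nu$, and put $c=\alpha\nu/|\nu|$. Then $|c|=\alpha$ and $qc_a\le\nu_a$. It suffices to prove $\prod_aI_a^{\nu_a}\subset J(c)^{[q]}$, that is,
$$
\textstyle\prod_aI_a^{\nu_a}\subset(I_T^{(r)})^{[q]}\quad\text{with}\quad
r=\lfloor m_c(T)\rfloor-\gamma(T)+1,
\leqno(3.3.1)
$$
for each $T\in W^*$ such that $r\ge1$. The right-hand side is $I_T$-primary, so we may localize at $I_T$. We get a regular local ring of dimension $\gamma=\gamma(T)$, with maximal ideal $\fm$. Dividing the exponents of a monomial in regular parameters by $q$, we see that
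$$
\fm^M\subset(\fm^r)^{[q]}\quad\text{if}\quad
M>q(r-1)+\gamma(q-1)=q\lfloor m_c(T)\rfloor-\gamma.
$$
By (1.2)(i), the left-hand side of (3.3.1) lies in $\fm^M$ for $M=m_\nu(T)\ge qm_c(T)$. So (3.3.1) holds.

Conversely, let $|c|=\alpha$, and let $h$ be a nonzero element of $J(c)$. Then
$$
\ord_Th+\gamma(T)>m_c(T)\quad\text{for all}\ T\in W^*.
$$
Choose $\varepsilon>0$ so that these finitely many strict inequalities remain true when each $c_a$ is replaced by $c_a+\varepsilon$. Put $\nu_a=\lceil q(c_a+\varepsilon)\rceil$. By (1.4)(i), we have for $q\gg0$ and all $T\in W^*$
$$
\ord_T(h^q\sigma^{q-1})\ge q(\ord_Th+\gamma(T))-\gamma(T)\ge m_\nu(T).
$$
By Theorem~1, the pull-back of $h^q\sigma^{q-1}$ to $\pi^{-1}(U)$ is then a section of $\prod_aI_a^{\nu_a}\cO_Y$. Since $\pi$ is proper and birational, the valuative criterion shows that $h^q\sigma^{q-1}$ is integral over $\prod_aI_a^{\nu_a}$, and hence over $I_A^{|\nu|}$.

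The normalization of the Rees algebra of $I_A$ is finite. So there is an integer $m_0$ such that the integral closure of $I_A^{m+m_0}$ lies in $I_A^m$ for every $m$. We have $|\nu|\ge\lceil\alpha q\rceil+m_0$ for $q\gg0$, and therefore
$$
h^q\sigma^{q-1}\in I_A^{\lceil\alpha q\rceil}\subset\tau^{[q]}.
$$
Applying $\Phi_q$ and using (3.2.1), we get $h\in\tau$. This proves Theorem~3.

\medskip\noindent
{\bf 3.4.~Proof of Corollary~1.}
The polyhedron defining $\theta_A$ is bounded, because $m_a(T_0)\ge1$ for every $a$. If $m_c(T)<\gamma(T)$ for all $T\in W^*$, then $J(c)=\cO_X$. Otherwise $J(c)$ is contained in some $I_T$ with $T\in W^*$, and so it vanishes at the point $o$. Hence $\sum_{|c|=\alpha}J(c)=\cO_X$ if and only if all the strict inequalities hold for some $c$ with $|c|=\alpha$. By homogeneity, this is equivalent to $\alpha<\theta_A$. Now apply Theorems~2 and 3.

\medskip\noindent
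{\bf 3.5.~Proof of Corollary~2.}
By [3], Theorem~2, the smallest root of $b(-s)$ is the log canonical threshold of the ideal, and every jumping coefficient less than this threshold plus $1$ is a root of $b(-s)$. So the assertion follows from Theorem~2 and Corollary~1.

\bigskip\bigskip
\centerline{{\bf 4. Calculations with partitions}}

\bigskip\noindent
We translate the numbers $m_a(T)$ and $\gamma(T)$ into the usual language of partitions, and give examples. ``Threshold'' refers to both thresholds in Corollary~1, and the statements on multiplier ideals hold for test ideals as well.

\medskip\noindent
{\bf 4.1.~Dictionary.}
In case (A), the set $T=\{s_1<\dots<s_d\}$ corresponds to the partition $\mu$ with $\mu_i=N-d+i-s_i$, and $\gamma(T)=|\mu|$. A rank condition $a=(j,i)$ corresponds to the box $(i,i')$ with $i'=N-d+i-j$. Then $m_a(T)$ is the number of boxes $(i+u,i'+u)$ of $\mu$ with $u\ge0$. For the Schubert variety of a partition $\lambda$, we may take for $A$ the set of corners of $\lambda$, since Laplace expansion makes the other conditions redundant.

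In case (C), the set $T$ corresponds to the strict partition $\mu$ whose parts are the numbers $d+1-s$ for $s\in T$, $s\le d$. Again $\gamma(T)=|\mu|$. By (1.1.1), only the conditions with $j\le d$ are needed. For such $j$, the number of parts of $\mu$ which are $\ge d+1-j$ is $r_j(T)$.

We write $I_\mu$ for $I_T$ in both cases.

\medskip\noindent
{\bf 4.2.~One rank condition.}
In case (A), Corollary~1 gives for the box $(i,i')$ the threshold
$$
\min_u\frac{(i+u)(i'+u)}{u+1},\qquad 0\le u\le\min(d-i,\,N-d-i').
$$
This is the known formula for determinantal ideals, see [8], [14]. In case (C), the threshold of the condition $(j,i)$ with $j\le d$ is
$$
\min_{i\le r\le j}\frac{r(2d-2j+r+1)}{2(r-i+1)}.
$$
For $j=d$ this is the case of symmetric matrices in [7].

\medskip\noindent
{\bf 4.3.~Examples.} (i)
In case (A), let $\lambda=(3,3,2)$, and assume $d\ge4$ and $N-d\ge4$. The corners are $(2,3)$ and $(3,2)$. For $\mu=(4,4,4,3)$ both multiplicities $m_a$ are $2$, so $\theta_A\le15/2$.

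Take $c=(15/4,15/4)$. For any $\mu$, the two multiplicities differ by at most $1$. If they are $m$ and $m-1$, then
$$
|\mu|\ge(m+1)(m+2)>\tfrac{15}4(2m-1).
$$
If both equal $m\ge1$, then $|\mu|\ge(m+2)^2-1\ge15m/2$, with equality throughout only for $\mu=(4,4,4,3)$. So the threshold is $15/2$, and $J(c)=I_{(4,4,4,3)}$. Every $J(c')$ with $|c'|=15/2$ is contained in this ideal. Hence
$$
\cJ(I_{(3,3,2)}^{15/2})=I_{(4,4,4,3)}.
$$

\medskip
(ii)
In case (A), let $d=5$, $N=10$ and $\lambda=(5,4,4,4)$. The corners are $(1,5)$ and $(4,4)$, and the inequalities of Corollary~1 reduce to
$$
c_1\le5,\quad c_2\le16,\quad c_1+c_2\le17,\quad c_1+2c_2\le25.
$$
The threshold is $15$, attained at $c=(5,10)$. On the other hand, $\gamma(T)\ge17\ord_TI_\lambda$ for all $T\in W^*$. Thus none of the divisors $E_T$ computes the threshold. In particular, the sum in Theorem~2 cannot be replaced by the single intersection formed from the orders $\ord_TI_\lambda$.

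\medskip
(iii)
In case (C), let $\lambda=(4,2)$ and $d\ge5$, so that $A=\{(d-3,1),(d-1,2)\}$. Suppose $\mu$ has $m$ parts $\ge4$, and $e$ parts in $\{2,3\}$. The two multiplicities are $m$ and $\max(m+e-1,0)$. Moreover, $|\mu|-m(m+7)/2$ is at least $0,2,5$ for $e=0,1,2$ respectively. It follows that $c=(3,5/2)$ satisfies all the inequalities, with equality only for $\mu=(5,4,2)$. For this partition both multiplicities are $2$. As in (i), the threshold is $11/2$, and
$$
\cJ(I_{(4,2)}^{11/2})=I_{(5,4,2)}.
$$

\bigskip\bigskip
\centerline{{\bf 5. Relation with earlier work and other flag varieties}}

\bigskip\noindent
{\bf 5.1.~Earlier methods.}
It is well known that transversal slices to these Schubert varieties are cones, see for example [2]. Blowing up the strata of a conical stratification in order of dimension is the construction of R.~MacPherson and C.~Procesi [13], of which complete collineations [16] are a model. What we need in addition is that each $I_a$ is generated in one degree on every slice, so that these blow-ups principalize it.

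The divisors of Theorem~1 meet only along chains of partitions. In case (A), a chain with positive integer weights is a plane partition, and this accounts for the combinatorics of [5]. The value of the log canonical threshold in case (A) is determined by [5], and Corollary~1 gives another form of it.

The use of a product of minors with squarefree initial term to split the Frobenius appears in A.~Knutson [10], and for thresholds and test ideals of determinantal ideals in [14], [7]. The argument in (3.3) follows this idea. Theorem~1 takes the place of the description of integral closures of determinantal powers used there.

\medskip\noindent
{\bf 5.2.~Other flag varieties.}
Lemma (1.2) does not extend to all homogeneous spaces. On the variety of complete flags in $k^3$, the two Schubert divisors have local equations $z$ and $z-xy$. They are tangent, so they cannot both be cones in any coordinates. On the orthogonal Grassmannian the charts are spaces of skew-symmetric matrices $(x_{i,j})$, and the slices are cones. However, a single rank condition may have the ideal
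$$
(x_{1,2},\ x_{1,i}x_{2,j}-x_{1,j}x_{2,i}:2<i<j),
$$
which is not generated in one degree. Our proof of (2.1) does not apply in either situation, and we leave these cases open.

\bigskip\bigskip
\centerline{{\bf References}}

\bigskip
{\small
\noindent
[1] M.~Blickle, M.~Musta\c{t}\v{a} and K.E.~Smith, Discreteness and rationality of $F$-thresholds, Michigan Math. J. 57 (2008), 43--61.

\noindent
[2] M.~Brion and P.~Polo, Generic singularities of certain Schubert varieties, Math. Z. 231 (1999), 301--324.

\noindent
[3] N.~Budur, M.~Musta\c{t}\v{a} and M.~Saito, Bernstein-Sato polynomials of arbitrary varieties, Compos. Math. 142 (2006), 779--797.

\noindent
[4] R.~Docampo, Arcs on determinantal varieties, Trans. Amer. Math. Soc. 365 (2013), 2241--2269.

\noindent
[5] R.~Docampo and A.~Nigro, The arc space of the Grassmannian, Adv. Math. 306 (2017), 1269--1332.

\noindent
[6] N.~Hara and K.~Yoshida, A generalization of tight closure and multiplier ideals, Trans. Amer. Math. Soc. 355 (2003), 3143--3174.

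\noindent
[7] I.B.~Henriques and M.~Varbaro, Test, multiplier and invariant ideals, Adv. Math. 287 (2016), 704--732.

\noindent
[8] A.~Johnson, Multiplier ideals of determinantal ideals, Ph.D. thesis, University of Michigan, 2003.

\noindent
[9] S.-Y.~Jow and E.~Miller, Multiplier ideals of sums via cellular resolutions, Math. Res. Lett. 15 (2008), 359--373.

\noindent
[10] A.~Knutson, Frobenius splitting, point-counting, and degeneration, arXiv:0911.4941.

\noindent
[11] V.~Lakshmibai and K.N.~Raghavan, Standard Monomial Theory: Invariant Theoretic Approach, Encyclopaedia Math. Sci. 137, Springer, Berlin, 2008.

\noindent
[12] R.~Lazarsfeld, Positivity in Algebraic Geometry II, Springer, Berlin, 2004.

\noindent
[13] R.~MacPherson and C.~Procesi, Making conical compactifications wonderful, Selecta Math. (N.S.) 4 (1998), 125--139.

\noindent
[14] L.E.~Miller, A.K.~Singh and M.~Varbaro, The $F$-pure threshold of a determinantal ideal, Bull. Braz. Math. Soc. (N.S.) 45 (2014), 767--775.

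\noindent
[15] S.~Takagi, Formulas for multiplier ideals on singular varieties, Amer. J. Math. 128 (2006), 1345--1362.

\noindent
[16] I.~Vainsencher, Complete collineations and blowing up determinantal ideals, Math. Ann. 267 (1984), 417--432.
\par}

\end{document}
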